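\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\F}{F^{*}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rel}{\mathbb{D}}
\newcommand{\jb}{\bar{\jmath}}

\title{Optimal GHZ Fidelity and Infidelity in LOSR Quantum Networks\\ with Arbitrary Sources and Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks that use only local operations and shared randomness (LOSR) can approximate GHZ states if their sources reach sufficiently many nodes. Oleynik, Tariq and Chatzinotas obtained fidelity $1/d$ with the $N$-party GHZ state of dimension $d^{N-1}$ from $(N-1)$-partite sources, and proved this optimal among local unitaries acting on GHZ sources. Here we allow all sources, all local channels and every target dimension $D$. For $k$-partite sources with $N/2\le k<N$ and $\delta=N/k-1$, we determine both the optimal fidelity $\F$ and the optimal infidelity up to universal constants:
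\[
\tfrac14 D^{-\delta}\le \F\le D^{-\delta},\qquad 1-\F=\Theta\big(\min\{1,\sqrt{\delta\ln D}\}\big).
\]
The bound $D^{-\delta}$ is attained whenever $D$ is a perfect $k$-th power, so the value $1/d$ is optimal without restriction. The square-root law follows from a new entropy inequality that holds for sources of any dimension. Both converse bounds extend to every hypergraph, and a network outperforms product states exactly when its fractional edge cover number is below two.
\end{abstract}

\section{Introduction}\label{sec:intro}

Distributing entanglement among many distant parties is one of the basic tasks of a quantum network~\cite{Kimble,Wehner}, and the GHZ state is its standard benchmark. If the nodes may exchange messages, teleportation turns any connected arrangement of entangled links into a perfect GHZ state, but the quantum systems must be stored while the messages travel. Networks governed by local operations and shared randomness (LOSR) need no such messages~\cite{Navascues}. What they can prepare then depends on which nodes each source reaches.

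Bipartite sources are known to be weak. Neumann \emph{et al.}~\cite{Neumann} showed that the fidelity with a GHZ state of local dimension $D$ is at most $D^{-1/2}$ for three nodes. For four or more nodes it equals the product-state value $1/D$. Zhou \emph{et al.}~\cite{Zhou} attained $D^{-1/2}$ when $D$ is a square. Less is known for $k$-partite sources with $k<N$. Centeno \emph{et al.}~\cite{Centeno} ruled out perfect preparation by noise-tolerant inequalities, even in networks with intermediate transformations. Xu, de Vicente, Sun and Yu~\cite{Xu} proved the bound
\begin{equation}\label{eq:xu}
F\le \frac{\kappa}{\kappa+1},\qquad \kappa=\frac{(1+\sqrt{Dk})^2}{D-1},
\end{equation}
which forces an infidelity of order $1/k$ and stays above $k/(k+1)$ however large $D$ is.

On the constructive side, Oleynik, Tariq and Chatzinotas~\cite{OTC} identified the sources with the coordinates of a linear code and let each node decode from an information set. With $(N-1)$-partite sources they reached fidelity $1/d$ for $D=d^{N-1}$, and they proved a matching upper bound. That result has three restrictions. The upper bound concerns only local unitaries on GHZ sources, it covers only $k=N-1$, and the target dimension is tied to the size of the network. Because of the last restriction the fidelity never exceeds $1/2$.

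We lift all three restrictions. Theorem~\ref{thm:fid} gives the optimal fidelity exactly for infinitely many $D$ in every network, and within a factor of four for all $D$ in every complete network. In particular, it answers the question on general sources and channels left open in~\cite{OTC}. Theorem~\ref{thm:infid}, our main result, treats the regime in which the fidelity is close to one, and determines the order of the infidelity uniformly in $N$, $k$ and $D$. For $k=N-1$ it reads
\[
1-\F=\Theta\big(\min\{1,\sqrt{\ln D/N}\}\big),
\]
whereas \eqref{eq:xu} gives only a lower bound of order $1/N$.

The two converse bounds need different methods. The first follows the route of~\cite{Neumann} through Finner's inequality~\cite{Finner}, which was proved for bipartite quantum sources in~\cite{Renou} and formulated for general ones in~\cite{Luo}. We include a short proof of the version we need. At high fidelity this route is quadratically too weak, and the problem becomes isoperimetric. If $k=N-1$ and every source is a single classical bit, the inputs on which the nodes disagree form a set of vertices that cuts the hypercube into small pieces. The size of such sets was bounded above in~\cite{BMW} and, very recently, below in~\cite{Integrity}. The lower bound uses small-set expansion on the hypercube, which fails for large alphabets and is unavailable for quantum sources. We replace it by an entropy argument. It adapts the semigroup approach to isoperimetry of Ledoux and Bakry--Ledoux~\cite{Ledoux,BakryLedoux} to the Bogoliubov--Kubo--Mori (BKM) metric, used as in~\cite{GaoRouze}.

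Section~\ref{sec:setup} defines the networks and the figure of merit. Section~\ref{sec:results} contains the construction (Sec.~\ref{sec:constr}), the optimal fidelity (Sec.~\ref{sec:fid}), the optimal infidelity (Sec.~\ref{sec:infid}) and a four-node example (Sec.~\ref{sec:example}). Section~\ref{sec:conc} lists what remains open, and the appendices contain the proofs.

\section{GHZ Fidelity in LOSR Quantum Networks}\label{sec:setup}

A network is a hypergraph $G=(V,E)$ with $N=|V|\ge2$ nodes, each lying in at least one edge. The source $e\in E$ distributes an arbitrary state $\phi_e$, of any finite dimension, to the nodes in $e$. Node $i$ applies an arbitrary channel $\Lambda_i$ with a $D$-dimensional output, $D\ge2$. The prepared state and the target are
\[
\rho=\Big(\bigotimes_{i\in V}\Lambda_i\Big)(\phi),\qquad \phi=\bigotimes_{e\in E}\phi_e,\qquad
\ket{\GHZ_{N,D}}=\frac1{\sqrt D}\sum_{a=0}^{D-1}\ket{a}^{\otimes N}.
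\]
Shared randomness produces mixtures of such states, which cannot increase a linear figure of merit. We therefore define
\begin{equation}
\F_G(D)=\sup_{\{\phi_e\},\{\Lambda_i\}}\bra{\GHZ_{N,D}}\rho\ket{\GHZ_{N,D}} .
\end{equation}
A product state shows that $\F_G(D)\ge1/D$. The complete network $K_N^{(k)}$ has one source for every $k$-subset of $V$, and we write $\F_{N,k}(D)$ for its optimal fidelity. It can simulate every $N$-node network whose sources are at most $k$-partite.

Our bounds depend on $G$ through its \emph{fractional edge cover number}. By linear-programming duality this is
\begin{equation}\label{eq:alpha}
\alpha=\min\Big\{\sum_{e}y_e:\ y\ge0,\ \sum_{e\ni i}y_e\ge1\ \ \forall i\Big\}
=\max\Big\{\sum_i\eta_i:\ \eta\ge0,\ \sum_{i\in e}\eta_i\le1\ \ \forall e\Big\}.
\end{equation}
If $G$ is $m$-regular and $k$-uniform with $M$ edges, the choices $y_e=1/m$ and $\eta_i=1/k$ give $\alpha=M/m=N/k$. For complete networks we put $\delta=\alpha-1=N/k-1$.

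\section{Results}\label{sec:results}

We first extend the information-set construction so that it covers both ends of the fidelity scale. We then show that no choice of sources and channels does substantially better.

\subsection{Equivariant-decoding construction}\label{sec:constr}

Consider a finite list of \emph{coordinates}. Coordinate $c$ has an alphabet $\mathcal X_c$ and a non-empty set of recipients contained in some edge. The source on that edge sends the recipients a GHZ state over $\mathcal X_c$, and one source may carry several coordinates. Let $\mathcal X=\prod_c\mathcal X_c$, and let an abelian group $\Gamma$ of order $D$ act on every $\mathcal X_c$. Node $i$ has a \emph{decoder} $f_i:\mathcal X\to\Gamma$ that depends only on the coordinates it receives.

\begin{proposition}\label{prop:dec}
Suppose that $\mathcal S\subseteq\mathcal X$ satisfies $f_i(a\cdot x)=a$ for all $x\in\mathcal S$, $a\in\Gamma$ and $i\in V$. Then $\F_G(D)\ge D|\mathcal S|/|\mathcal X|$.
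\end{proposition}

We use two instances (Appendix~\ref{app:ach}).

\emph{Information sets.} Take an $[M,m]$ linear code over $\mathbb F_d$ such that the coordinates of each node form an information set. Let $\Gamma=\mathbb F_d^m$ act by adding codewords, and take $\mathcal S=\{0\}$. This gives
\begin{equation}\label{eq:IS}
\F_G(d^m)\ge d^{\,m-M},
\end{equation}
which is Proposition~1 of~\cite{OTC}. There the coordinates are the edges themselves. By choosing their number freely and using codes for cyclic bursts of erasures, we obtain near-optimal protocols for all $N$, $k$ and $D$.

\emph{Plurality.} Each source casts a random vote for or against each of the $D$ outputs, and each node selects the output with the most votes among those it sees. Rules of this kind are familiar from classical common-randomness generation~\cite{BogdanovMossel}. Their cyclic symmetry allows them to be run coherently. Here $\mathcal S$ contains many configurations, and the fidelity can approach one.

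\subsection{Optimal fidelity for arbitrary sources and channels}\label{sec:fid}

\begin{theorem}\label{thm:fid}
Let $G$ be any network and let $D\ge2$.
\begin{enumerate}
\item[(a)] If $\alpha\ge2$, then $\F_G(D)=1/D$. If $\alpha<2$, then $1/D<\F_G(D)\le D^{1-\alpha}$.
\item[(b)] If $\alpha\le2$, there are integers $m,M$ with $M/m=\alpha$ such that $\F_G(D)=D^{1-\alpha}$ for $D=d^m$ and every prime power $d\ge M$. Moreover, $D^{\alpha-1}\F_G(D)\to1$ as $D\to\infty$.
\item[(c)] For $N/2\le k<N$,
\begin{equation}\label{eq:fid}
\tfrac14D^{-\delta}\le\F_{N,k}(D)\le D^{-\delta}.
\end{equation}
The upper bound is attained whenever $D=d^{\,k/\gcd(N,k)}$ for an integer $d\ge2$.
\end{enumerate}
\end{theorem}

The lower bounds are proved in Appendix~\ref{app:ach} and the upper bounds in Appendix~\ref{app:finner}. For $k=2$ the upper bounds reduce to those of~\cite{Neumann}. Part (a) shows that the condition $N<2k$, found in~\cite{OTC} for one construction, is necessary and sufficient for an advantage in every dimension.

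\begin{corollary}\label{cor:IS}
On an $m$-regular uniform network with $M\le2m$ edges, whenever the information-set construction of~\cite{OTC} applies, its fidelity $d^{\,m-M}$ is optimal among all sources and all local channels. In particular, $\F_{N,N-1}(d^{N-1})=1/d$.
\end{corollary}

\subsection{Optimal infidelity}\label{sec:infid}

When $\delta\ln D$ is small, \eqref{eq:fid} gives only $1-\F\ge1-D^{-\delta}\approx\delta\ln D$. The true order is the square root of this quantity.

\begin{theorem}\label{thm:infid}
For every network $G$ and every $D\ge2$, with $\gamma=1-1/\alpha$,
\begin{equation}\label{eq:conv}
1-\F_G(D)\ge\min\big\{10^{-4},\,10^{-3}\sqrt{\gamma\ln D}\big\}.
\end{equation}
For $N/2\le k<N$,
\begin{equation}\label{eq:infid}
10^{-4}\min\big\{1,\sqrt{\delta\ln D}\big\}\le 1-\F_{N,k}(D)\le 8\min\big\{1,\sqrt{\delta\ln D}\big\}.
\end{equation}
\end{theorem}

The upper bound in \eqref{eq:infid} comes from the plurality decoder (Appendix~\ref{app:ach}). The lower bound follows from \eqref{eq:conv}, because $\gamma=\delta/(1+\delta)\ge\delta/2$. We prove \eqref{eq:conv} in Appendix~\ref{app:infid}, without trying to optimize the constants.

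The idea is as follows. Suppose that the infidelity is $\epsilon$. Pick a random node, replace all the sources that it does not see by fresh copies, and repeat. Cancellations between the steps make the outputs survive about $\epsilon^{-2}$ of them. We show that, once the outputs are smoothed in this way, a single step removes only $O(\epsilon^2)$ of the information about them. Every source is replaced with probability at least $\gamma$ per step, so the total information, of order $\ln D$, is $O(\epsilon^2/\gamma)$.

Since $n$ copies of the qubit GHZ state form one GHZ state with $D=2^n$, Theorem~\ref{thm:infid} also determines a one-shot yield.

\begin{corollary}\label{cor:yield}
Let $N/2\le k<N$ and $0<\epsilon<10^{-4}$. The largest number $n$ of qubit GHZ states that $K_N^{(k)}$ can prepare with joint infidelity at most $\epsilon$ satisfies $n+1=\Theta\big(1+\epsilon^2k/(N-k)\big)$.
\end{corollary}

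\subsection{Explicit example: the complete network $K_4^{(3)}$}\label{sec:example}

Here $\delta=1/3$, and Theorem~\ref{thm:fid} gives $\F_{4,3}(d^3)=1/d$. For $D=8$ the parity-check protocol of~\cite{OTC} has fidelity $1/2$, while \eqref{eq:xu} excludes only values above approximately $0.83$. The optimum over all strategies is therefore exactly $1/2$.

The same four $\ket{\GHZ_{3,2}}$ sources can be used for a qubit target. Let every node output the majority of its three bits, and let $\Gamma=\mathbb Z_2$ act by flipping all four bits. The set
\[
\mathcal S=\{0000,\,1000,\,0100,\,0010,\,0001\}
\]
satisfies Proposition~\ref{prop:dec}. Hence
\[
\tfrac58\le\F_{4,3}(2)\le2^{-1/3}<0.80,
\]
compared with approximately $0.92$ from \eqref{eq:xu}.

\section{Conclusion}\label{sec:conc}

For complete LOSR networks with $N/2\le k<N$, the single parameter $\delta\ln D$ determines both the optimal GHZ fidelity and the optimal infidelity, up to universal constants. Information-set decoding is within a constant factor of the optimal fidelity, and plurality decoding is within a constant factor of the optimal infidelity. Both use only GHZ sources and permutations of basis states, so more elaborate sources and channels can improve only the constants.

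Several questions remain. We do not know the exact fidelity for general $D$. For the qubit triangle, the bounds $0.548<\F_{3,2}(2)<0.618$ of~\cite{Neumann,Zhou} are sharper than ours. The constants in Theorem~\ref{thm:infid} are far apart, and for small networks Theorem~\ref{thm:fid} gives the stronger numerical bound. It would be interesting to know whether majority is exactly optimal for qubits when $k=N-1$ and $N$ is even. Finally, our proofs do not cover the intermediate transformations allowed in~\cite{Centeno}.

\appendix

\section{Fidelity of the constructions}\label{app:ach}

\noindent\emph{Proof of Proposition~\ref{prop:dec}.} Let $x_i$ denote the coordinates received by node $i$. The sources produce $|\mathcal X|^{-1/2}\sum_x\ket{x}$, where the vectors $\ket x=\bigotimes_i\ket{x_i}$ are orthonormal. Node $i$ applies
\[
\ket{x_i}\mapsto\ket{f_i(x)}\,\ket{(-f_i(x))\cdot x_i},
\]
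which is injective on basis states and hence an isometry. It outputs the first register. Projecting the outputs onto the GHZ state leaves the vector
\[
(D|\mathcal X|)^{-1/2}\sum_{a\in\Gamma}\ \sum_{x:\,f_i(x)=a\ \forall i}\ket{(-a)\cdot x},
\]
whose squared norm is the fidelity. Every $\ket x$ with $x\in\mathcal S$ occurs once for each $a$, so its amplitude is $(D/|\mathcal X|)^{1/2}$. \qed

\medskip
We use two further facts. Protocols run in parallel give $\F_G(D_1D_2)\ge\F_G(D_1)\F_G(D_2)$. Embedding the output in a larger space gives
\begin{equation}\label{eq:embed}
\F_G(D)\ge\frac{D'}{D}\,\F_G(D'),\qquad D'\le D.
\end{equation}

\medskip\noindent\emph{General networks: Theorem~\ref{thm:fid}(b).} Choose a rational optimal cover $y_e=m_e/m$ in \eqref{eq:alpha}. Let source $e$ carry $m_e$ coordinates, so that there are $M=\alpha m$ in total. Each node has access to at least $m$ of them and selects exactly $m$. Every coordinate is selected by some node, since otherwise the cover would not be optimal.

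For a prime power $d\ge M$, any $m$ coordinates of an $[M,m]$ Reed--Solomon code form an information set. Thus \eqref{eq:IS} gives $\F_G(d^m)\ge d^{\,m-M}=(d^m)^{1-\alpha}$. For general $D$, apply \eqref{eq:embed} with $D'=d^m$, where $d$ is the largest prime not exceeding $D^{1/m}$. The prime number theorem gives $D'/D\to1$.

\medskip\noindent\emph{Strict advantage: Theorem~\ref{thm:fid}(a).} Let $\alpha<2$, so that $M<2m$. Keep the same assignment of coordinates, but let each be in the state $\sqrt{1-u}\,\ket{0\cdots0}+\sqrt u\,\ket{1\cdots1}$. Each node maps $\ket{1^m}\mapsto\ket1\ket{0^m}$, maps $\ket{x_i}\mapsto\ket0\ket{x_i}$ for all other $x_i$, and outputs the first register. Projection onto the GHZ state leaves $D^{-1/2}(\xi_0+\xi_1)$, where $\xi_a$ is the branch in which all nodes output $a$. We have
\[
\xi_1=u^{M/2}\ket{0\cdots0},\qquad \|\xi_0\|^2\ge1-Nu^m,\qquad \langle0\cdots0|\xi_0\rangle=(1-u)^{M/2}.
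\]
Hence $D\F_G(D)\ge1-Nu^m+2(u(1-u))^{M/2}$, which exceeds one for small $u>0$.

\medskip\noindent\emph{Complete networks: Theorem~\ref{thm:fid}(c).} Hollmann and Tolhuizen~\cite{HT} proved the following. For every finite field and all $1\le m\le M$, there is an $[M,m]$ linear code in which any $m$ cyclically consecutive coordinates form an information set.

Fix $m\ge1$ and take $M=\lceil mN/k\rceil=m+\lceil\delta m\rceil\le2m$. Give node $i\in\{0,\dots,N-1\}$ the coordinates
\[
\lfloor iM/N\rfloor+1,\ \dots,\ \lfloor iM/N\rfloor+m\pmod M .
\]
Node $i$ receives coordinate $c$ exactly when $iM/N$ lies in the arc $[c-m,c)$ of a circle of length $M$. The number of recipients is therefore between $\lfloor mN/M\rfloor\ge1$ and $\lceil mN/M\rceil\le k$. By \eqref{eq:IS}, for every prime $d$,
\begin{equation}\label{eq:cyclic}
\F_{N,k}(d^m)\ge d^{-\lceil\delta m\rceil}.
\end{equation}
For $m=k/\gcd(N,k)$ the number $\delta m$ is an integer, so the right-hand side is $(d^m)^{-\delta}$. Parallel protocols extend this to composite $d$. For general $D$, take $d=2$ and $m=\lfloor\log_2D\rfloor$. Then \eqref{eq:embed} and \eqref{eq:cyclic} give $\F_{N,k}(D)\ge\frac12\cdot2^{-\delta m-1}\ge\frac14D^{-\delta}$.

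\medskip\noindent\emph{Plurality: the upper bound in \eqref{eq:infid}.} Let $n=\lfloor N/(N-k)\rfloor=\lfloor1/\delta\rfloor+1$, and split $V$ into $n$ groups of size at least $N-k$. Coordinate $j$ is a string $x_j\in\{0,1\}^{\mathbb Z_D}$ sent to all nodes outside group $j$. The group $\Gamma=\mathbb Z_D$ acts by cyclic shifts. Put $W_a=\sum_jx_{j,a}$. A node in group $j$ outputs an $a$ that maximizes $W_a-x_{j,a}$, which it can compute. The set
\[
\mathcal S=\{x:\ W_0\ge W_a+2\ \text{ for all }a\ne0\}
\]
satisfies Proposition~\ref{prop:dec}.

For uniform $x$ the $W_a$ are independent $\mathrm{Bin}(n,\frac12)$ variables. Let $\mu$ be their probability mass function, $\Phi$ their distribution function, and $W=\max_aW_a$. Since $\Pr(W=y)\le D\mu(y)\Phi(y)^{D-1}$,
\[
\F_{N,k}(D)\ge\sum_{y=0}^nD\,\mu(y+2)\,\Phi(y)^{D-1}\ge\Ex\,\frac{\mu(W+2)}{\mu(W)} .
\]
With $v=(n-y-1)/(y+2)$, we have
\[
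\frac{\mu(y+2)}{\mu(y)}=\frac{(n-y)(n-y-1)}{(y+1)(y+2)}\ge\max\{v,0\}^2\ge2v-1=\frac{2(n+1)}{y+2}-3 .
\]
The last expression is convex in $y$. Hoeffding's lemma gives $\Ex W\le n/2+\sqrt{n\ln D/2}$, that is, $\Ex W+2\le\frac{n+1}2(1+\theta)$ with $\theta=(3+\sqrt{2n\ln D})/(n+1)$. By Jensen's inequality and $1/n\le\delta$,
\[
\F_{N,k}(D)\ge\frac4{1+\theta}-3\ge1-4\theta\ge1-4\sqrt{2\delta\ln D}-12\delta .
\]
If $\sqrt{\delta\ln D}\ge1/8$, there is nothing to prove. Otherwise $12\delta\le12\,\delta\ln D/\ln2\le2.2\sqrt{\delta\ln D}$, and $4\sqrt2+2.2<8$. \qed

\section{Proof of the upper bounds in Theorem~\ref{thm:fid}}\label{app:finner}

We first fix notation for both converse proofs. Write $\ev X=\tr(\phi X)$. Measuring the output of node $i$ in the computational basis defines a POVM $A_i^a=\Lambda_i^\dagger(\ket a\bra a)$ on its input. We may assume that all $A_i^a$ are positive definite. Indeed, adding weak depolarizing noise to the outputs ensures this and changes the fidelity by an arbitrarily small amount.

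Let $r_a=\ev{\prod_iA_i^a}$ be the probability that all nodes output $a$. Positivity of $\rho$ and the Cauchy--Schwarz inequality show that the fidelity $F$ satisfies
\begin{equation}\label{eq:bhatt}
F\le\frac1D\Big(\sum_a\sqrt{r_a}\Big)^2\le\sum_ar_a .
\end{equation}

For $J\subseteq E$, let
\[
\E_JX=\tr_J\Big[\Big(\bigotimes_{e\in J}\phi_e\Big)X\Big]\otimes\id_J
\]
be the average of $X$ over the sources in $J$. These maps are unital and completely positive, and they satisfy
\begin{equation}\label{eq:cond}
\E_I\E_J=\E_{I\cup J},\qquad \ev{(\E_JX)\,Y}=\ev{X\,\E_JY}.
\end{equation}
If $X$ acts on a given set of nodes, so does $\E_JX$.

\begin{lemma}[Finner's inequality]\label{lem:finner}
Let $\eta$ be feasible in \eqref{eq:alpha}, and let $X_i>0$ act on node $i$. Then $\ev{\prod_iX_i^{\eta_i}}\le\prod_i\ev{X_i}^{\eta_i}$.
\end{lemma}

\begin{proof}
The mean $X\#_sY=X^{1/2}(X^{-1/2}YX^{-1/2})^sX^{1/2}$, $0\le s\le1$, is monotone in both arguments. It equals $X^{1-s}Y^s$ for commuting arguments, and it satisfies $\E(X\#_sY)\le\E(X)\#_s\E(Y)$ for every unital positive map $\E$~\cite{Ando,KuboAndo}.

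Fix a source $e$. Since $\sum_{i\in e}\eta_i\le1$, the product $\prod_{i\in e}X_i^{\eta_i}$ is an iterated mean of the commuting operators $\id$ and $X_i$, $i\in e$. Its image under $\E_e$ is at most the same iterated mean of $\id$ and the $\E_eX_i$. These operators again commute, because they act on different nodes. The nodes outside $e$ contribute a positive tensor factor on which $\E_e$ acts trivially. Therefore
\[
\E_e\Big(\prod_{i\in V}X_i^{\eta_i}\Big)\le\prod_{i\in V}(\E_eX_i)^{\eta_i}.
\]
Applying this to each source in turn proves the lemma.
\end{proof}

Let $\lambda=\min\{\alpha,2\}$, and choose a feasible $\eta$ with $\sum_i\eta_i=\lambda$. Since $\eta_i\le1$, we have $A_i^a\le(A_i^a)^{\eta_i}$, so Lemma~\ref{lem:finner} gives $r_a\le\prod_i\ev{A_i^a}^{\eta_i}$. By the arithmetic--geometric mean inequality,
\[
\sum_ar_a^{1/\lambda}\le\sum_a\sum_i\frac{\eta_i}{\lambda}\ev{A_i^a}=1 .
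\]
As $\lambda\le2$, H\"older's inequality yields $\sum_a\sqrt{r_a}\le D^{1-\lambda/2}$. With \eqref{eq:bhatt} we obtain $F\le D^{1-\lambda}$. \qed

\section{Proof of the converse in Theorem~\ref{thm:infid}}\label{app:infid}

Fix a strategy as in Appendix~\ref{app:finner}, with infidelity $\epsilon=1-F\le10^{-4}$. We show that $\epsilon\ge10^{-3}\sqrt{\gamma\ln D}$. By \eqref{eq:bhatt}, the nodes fail to agree with probability at most $\epsilon$. In particular $\epsilon>0$, since the POVMs are positive definite. We may assume $\alpha>1$. Then $N\ge3$, because otherwise $\alpha=2$ and $F\le1/2$.

Take an optimal $\eta$ in \eqref{eq:alpha} and put $w_j=\eta_j/\alpha$. Then
\begin{equation}\label{eq:miss}
\sum_jw_j=1,\qquad \sum_{j\notin e}w_j\ge\gamma\quad\text{for every }e\in E.
\end{equation}
Write $\jb=\{e\in E:j\notin e\}$ for the set of sources that miss node $j$, so that $\E_{\jb}A_j^a=A_j^a$.

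Single out two nodes, $0$ and $1$, and let $T=V\setminus\{0,1\}$. \emph{From now on, sums over $j$ run over $T$.} Let $E_0$ be the set of sources containing both $0$ and $1$. Let $B$ consist of the shares of these sources held by node $0$, and let $\tau=\bigotimes_{e\in E_0}\tau_e$ be its state. We restrict $B$ to the support of $\tau$. Define
\[
O^a=\E_{\bar1}A_0^a,\qquad R^a=\prod_{j\in T}A_j^a .
\]
The $O^a$ form a POVM on $B$, and $R^a$ is the event that all nodes in $T$ output $a$.

The smoothing semigroup is
\[
\Pt_s=\exp\Big(s\sum_jw_j(\E_{\jb}-\mathrm{id})\Big)=\Ex\,\E_{J_s},\qquad J_s=\bigcup_{j:\,n_j\ge1}\jb ,
\]
where the $n_j$ are independent Poisson variables with means $sw_j$. Set
\begin{equation}\label{eq:defs}
t=(100\epsilon)^{-2},\qquad g^a=\Pt_tR^a,\qquad h^a=\Pt_tA_1^a,\qquad Y^a=g^a(h^a+\epsilon\id).
\end{equation}
The operators $g^a$ act on $T$ and the $h^a$ on node $1$, so they commute. They are positive definite, with $\sum_ag^a\le\id$ and $\sum_ah^a=\id$. We study the unnormalized states
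\[
\omega^a=\tr_{B^c}(Y^a\phi)
\]
of $B$. For positive definite operators we use the relative entropy
\[
\Rel(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)-\tr\rho+\tr\sigma,
\]
which is nonnegative and monotone under channels. For $J\subseteq E$, let $\Theta_J$ be the channel on $B$ that replaces the shares in $J\cap E_0$ by the corresponding states $\tau_e$.

We first show that the $\omega^a$ carry information of order $\ln D$ (Steps 1 and 2). We then show that a typical $\Theta_{\jb}$ removes only $O(\epsilon^2)$ of it (Steps 3 and 4).

\subsection*{Step 1: agreement survives the smoothing}

\begin{lemma}\label{lem:stab}
$\sum_a\ev{O^ag^ah^a}\ge1-4\epsilon-4\epsilon\sqrt t=0.96-4\epsilon$.
\end{lemma}

\begin{proof}
Let $c(s)=\sum_a\ev{(\Pt_sO^a)A_1^aR^a}$. By \eqref{eq:cond}, $\sum_a\ev{O^aA_1^a}=\sum_a\ev{A_0^aA_1^a}\ge1-\epsilon$. Also $\sum_a\ev{A_1^a(\id-R^a)}\le\epsilon$. Hence $c(0)\ge1-2\epsilon$.

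Put $K_j^a=(\E_{\jb}-\mathrm{id})\Pt_sO^a$. Then $\ev{K_j^aA_j^a}=0$ by \eqref{eq:cond}, and so
\[
-c'(s)=\sum_jw_j\sum_a\ev{K_j^a(A_j^a-A_1^aR^a)}=\sum_{x\ \text{non-constant}}\Big\langle\Pi_x\sum_jw_jK_j^{x_j}\Big\rangle .
\]
Here $x=(x_i)_{i\ne0}$ runs over strings of outputs and $\Pi_x=\prod_{i\ne0}A_i^{x_i}$.

We represent the derivative by a centred noise variable, in the spirit of~\cite{IVV}. The Poisson identity $\Ex[n_j\E_{J_s}]=sw_j\E_{\jb}\Pt_s$ gives
\[
\sum_jw_jK_j^{x_j}=\frac1s\,\Ex\sum_a\zeta_a\,\E_{J_s}O^a,\qquad \zeta_a=\sum_{j:\,x_j=a}(n_j-sw_j).
\]
For each $J$, the operators $\E_JO^a$ form a POVM. The right-hand side is therefore at most $\id$ times
\[
\frac1s\,\Ex\max_a|\zeta_a|\le\frac1s\Big(\sum_a\Ex\zeta_a^2\Big)^{1/2}\le s^{-1/2}.
\]
It acts on node $0$ and so commutes with $\Pi_x$. Non-constant strings have total probability at most $\epsilon$. Thus $-c'(s)\le\epsilon s^{-1/2}$, and $c(t)\ge1-2\epsilon-2\epsilon\sqrt t$.

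By \eqref{eq:cond}, both $\sum_a\ev{O^ag^a}$ and $\sum_a\ev{O^ah^a}$ are at least $c(t)$. The claim follows from $g^ah^a\ge g^a+h^a-\id$.
\end{proof}

\subsection*{Step 2: a lower bound on the information}

\begin{lemma}\label{lem:lower}
$\displaystyle\sum_jw_j\sum_a\Rel(\omega^a\|\Theta_{\jb}\,\omega^a)\ge\frac\gamma6\ln D$.
\end{lemma}

\begin{proof}
Let $p_a=\tr(\tau O^a)=\ev{A_0^a}\ge r_a$ and $\mathcal A=\{a:p_a\le D^{-1/2}\}$. By \eqref{eq:bhatt},
\[
\sum_a\big(\sqrt{p_a}-D^{-1/2}\big)^2\le2-2\sqrt F\le2\epsilon .
\]
For $a\notin\mathcal A$ the summand is at least $(1-2^{-1/4})^2p_a\ge p_a/40$. Hence $\sum_{a\notin\mathcal A}p_a\le80\epsilon$, and Lemma~\ref{lem:stab} gives
\[
\sum_{a\in\mathcal A}\tr(O^a\omega^a)\ge0.96-84\epsilon>0.951 .
\]
The total weight $z=\sum_a\tr\omega^a$ thus lies between $0.951$ and $1+\epsilon$.

Apply the test $\sum_{a\in\mathcal A}\ket a\bra a\otimes O^a$ to the two states
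\[
\frac1z\sum_a\ket a\bra a\otimes\omega^a\qquad\text{and}\qquad\frac1z\sum_a\ket a\bra a\otimes(\tr\omega^a)\,\tau .
\]
It accepts the first with probability at least $0.95$ and the second with probability at most $D^{-1/2}$. The binary entropy of $0.95$ is below $0.2$ nats. Data processing and $D\ge2$ therefore give
\begin{equation}\label{eq:fano}
\sum_a\Rel\big(\omega^a\,\|\,(\tr\omega^a)\tau\big)\ge z\,(0.475\ln D-0.2)\ge\tfrac16\ln D .
\end{equation}

We finish with Shearer's argument~\cite{Shearer}. Order $E_0$. For $\omega>0$ on $B$, let $d_e=\Rel(\omega_{\le e}\|\omega_{<e}\otimes\tau_e)$, where subscripts denote marginals. The chain rule gives $\Rel(\omega\|(\tr\omega)\tau)=\sum_ed_e$.

Now expand $\Rel(\omega\|\Theta_J\omega)$ by the chain rule over the sources in $J\cap E_0$. In the term belonging to $e$, trace out all shares that come after $e$. Data processing gives $\Rel(\omega\|\Theta_J\omega)\ge\sum_{e\in J\cap E_0}d_e$. Every $e\in E_0$ contains $0$ and $1$, so by \eqref{eq:miss} it misses nodes of $T$ of total weight at least $\gamma$. Therefore
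\[
\sum_jw_j\,\Rel(\omega\|\Theta_{\jb}\,\omega)\ge\gamma\,\Rel(\omega\|(\tr\omega)\tau),
\]
and the lemma follows from \eqref{eq:fano}.
\end{proof}

\subsection*{Step 3: a gradient estimate}

Introduce a second copy of every source, and extend $\ev{\cdot}$ to the state $\phi\otimes\phi$. For an operator $X$ on the first copy, let $X^J$ be the operator obtained by swapping the two copies of the sources in $J$. Put
\[
\nabla_jX=X^{\jb}-X .
\]
Let $\E'_J$ denote the average over the second copy of the sources in $J$. Then $\E'_I(X^J)=(\E_{I\cap J}X)^J$, and $(\E_IX)^J$ depends on $J$ only through $J\setminus I$.

The next lemma is a local Poincar\'e inequality of the type used in~\cite{BakryLedoux}, stated for a general quadratic form.

\begin{lemma}\label{lem:grad}
Fix a set of nodes. Let $\beta$ be a positive semidefinite symmetric bilinear form on the Hermitian operators acting on both copies of their systems, and write $\beta[X]=\beta(X,X)$. Assume that
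\begin{enumerate}
\item[(i)] every $\E'_e$ is symmetric with respect to $\beta$;
\item[(ii)] $\beta(X,X')\ge0$ whenever $X$ and $X'$ are commuting positive operators.
\end{enumerate}
Then every $0\le X\le\id$ on the first copy of these systems satisfies
\[
\sum_jw_j\,\beta[\nabla_j\Pt_tX]\le\frac1t\,\beta(\Pt_tX,\id).
\]
\end{lemma}

\begin{proof}
By (i), the $\E'_J$ are orthogonal projections for $\beta$. For $0\le s\le t$ set
\[
Z=\Pt_{t-s}X,\qquad U_j=Z-\E_{\jb}Z,\qquad \Psi(s)=\Ex\,\beta[Z^{J_s}].
\]
The set $J=J_s$ jumps to $J\cup\jb$ at rate $w_j$, and $dZ/ds=\sum_jw_jU_j$. Hence
\[
\Psi'(s)=\sum_jw_j\,\Ex\Big(\beta[Z^{J\cup\jb}]-\beta[Z^J]+2\beta(Z^J,U_j^J)\Big).
\]
The projection $\E'_{\jb}$ maps $Z^{J\cup\jb}$ to $(\E_{\jb}Z)^J=Z^J-U_j^J$, with remainder $U_j^{J\cup\jb}$. By Pythagoras' theorem, the expression in parentheses equals $\beta[U_j^J]+\beta[U_j^{J\cup\jb}]$.

The projection $\E'_J$ maps $U_j^J$ to $\E_JU_j$ and $U_j^{J\cup\jb}$ to $(\E_JU_j)^{\jb}$, and it does not increase $\beta[\,\cdot\,]$. Moreover,
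\[
\Ex\,\E_JU_j=\Pt_sU_j=\Pt_tX-\E_{\jb}\Pt_tX=:H_j .
\]
Jensen's inequality therefore gives
\[
\Psi'(s)\ge\sum_jw_j\big(\beta[H_j]+\beta[H_j^{\jb}]\big)=\sum_jw_j\,\beta[\nabla_j\Pt_tX].
\]
For the equality, note that $\nabla_j\Pt_tX=H_j^{\jb}-H_j$. These two terms are orthogonal, because $\E'_{\jb}$ annihilates the first and fixes the second.

The lower bound on $\Psi'$ does not depend on $s$, and $\Psi(0)\ge0$. It remains to bound $\Psi(t)=\Ex\,\beta[X^{J_t}]$. By (ii) and then (i), $\beta[X^J]\le\beta(X^J,\id)=\beta(\E_JX,\id)$. Averaging over $J=J_t$ gives $\Psi(t)\le\beta(\Pt_tX,\id)$.
\end{proof}

\subsection*{Step 4: an upper bound on the information}

For $\sigma>0$, the BKM inner product on Hermitian operators is
\[
(X,X')_\sigma=\int_0^\infty\tr\big[X(\sigma+u)^{-1}X'(\sigma+u)^{-1}\big]\,du
=\frac{d}{ds}\Big|_{s=0}\tr\big[X'\ln(\sigma+sX)\big].
\]
We write $\|X\|_\sigma$ for its norm and use four standard properties (see~\cite{GaoRouze}).
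\begin{enumerate}
\item[(B1)] The norm $\|X\|_\sigma$ decreases as $\sigma$ increases, and $\|X\|^2_{c\sigma}=\|X\|_\sigma^2/c$. Also $\|X\|_\sigma^2\le\tr(X\sigma^{-1}X)$, because $\frac{\ln x-\ln y}{x-y}\le\frac12(\frac1x+\frac1y)$.
\item[(B2)] $\Rel(\rho\|\sigma)\le\|\rho-\sigma\|_\sigma^2$. This follows from (B1) and Taylor's formula $\Rel(\rho\|\sigma)=\int_0^1(1-s)\|\rho-\sigma\|^2_{(1-s)\sigma+s\rho}\,ds$.
\item[(B3)] $(X,X')_\sigma\ge0$ for $X,X'\ge0$, and $(\sigma,X')_\sigma=\tr X'$.
\item[(B4)] $(X\otimes\tau_e,X')_{\sigma\otimes\tau_e}=(X,\tr_eX')_\sigma$, since the logarithm is additive on tensor products.
\end{enumerate}

Let $B'$ be the second copy of $B$. For $X$ acting on both copies of the nodes other than $0$, define
\[
\Omega[X]=\tr_{(BB')^c}\big[X(\phi\otimes\phi)\big].
\]
This is a positive map with $\tr\Omega[X]=\ev X$. For $C>0$, the map $Z\mapsto\Omega[C]^{-1/2}\,\Omega[C^{1/2}ZC^{1/2}]\,\Omega[C]^{-1/2}$ is positive and unital. Kadison's inequality~\cite{Kadison} for this map gives $\Omega[X]\,\Omega[C]^{-1}\Omega[X]\le\Omega[XC^{-1}X]$ for Hermitian $X$. With (B1), we obtain
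\begin{equation}\label{eq:kadison}
\|\Omega[X]\|^2_{\Omega[C]}\le\ev{XC^{-1}X}.
\end{equation}

\begin{lemma}\label{lem:upper}
$\displaystyle\sum_jw_j\sum_a\Rel(\omega^a\|\Theta_{\jb}\,\omega^a)\le\big(4t^{-1/2}+\epsilon\big)^2$.
\end{lemma}

\begin{proof}
Fix $a$ and $j\in T$, and suppress the index $a$. Define
\[
b_j=\Pt_tA_j,\qquad q_j=b_j-g,\qquad C_j=gh+\epsilon b_j,\qquad Q=\Pt_t\Big(\id-\sum_{a'}R^{a'}\Big).
\]
Since $R\le A_j$, we have $0\le q_j\le b_j$. The operator $b_j$ acts on node $j$ alone, so $b_j^{\jb}=b_j$. Consequently
\begin{equation}\label{eq:q}
0\le q_j^{\jb}\le b_j,\qquad \nabla_jg=q_j-q_j^{\jb},\qquad \sum_aq_j^a=Q,\qquad \ev Q\le\epsilon .
\end{equation}

\emph{Reduction to a quadratic form.} Let $\sigma=\tr_{B^c}(C_j\phi)$, so that $\Omega[C_j]=\sigma\otimes\tau$. The state $\phi\otimes\phi$ is invariant under swapping the two copies of any source. Hence $\Omega[Y^{\jb}]$ is obtained from $\omega\otimes\tau$ by swapping the shares in $\jb$ between $B$ and $B'$. Undoing this swap and tracing out $B'$ maps $\Omega[Y^{\jb}]$ to $\omega$, and $\Omega[C_j]$ to $\Theta_{\jb}\,\sigma$. The chain rule, data processing and (B2) give, in this order,
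\begin{equation}\label{eq:reduce}
\Rel(\omega\|\Theta_{\jb}\,\omega)\le\Rel(\omega\|\Theta_{\jb}\,\sigma)\le\Rel\big(\Omega[Y^{\jb}]\,\|\,\Omega[C_j]\big)\le\big\|\Omega[Y^{\jb}-C_j]\big\|^2_{\Omega[C_j]} .
\end{equation}
By \eqref{eq:defs},
\begin{equation}\label{eq:four}
Y^{\jb}-C_j=(\nabla_jg)\,h+g\,(\nabla_jh)+(\nabla_jg)(\nabla_jh)-\epsilon\,q_j^{\jb}.
\end{equation}
By (B1), replacing $C_j$ by a smaller operator can only increase the norm. We replace it by $gh$ for the first two terms, and by $\epsilon b_j$ for the last two.

\emph{First and second terms.} On operators of the nodes in $T$, consider the form
\[
\beta(X,X')=\big(\Omega[Xh],\Omega[X'h]\big)_{\Omega[gh]} .
\]
The operator $\Omega[gh]$ is the tensor product of an operator on $B$ with $\tau$ on $B'$. If $e\in E_0$, applying $\E'_e$ to $X$ replaces the $e$-share of $B'$ in $\Omega[Xh]$ by $\tau_e$. If $e\notin E_0$, it leaves $\Omega[Xh]$ unchanged. So (B4) gives hypothesis (i) of Lemma~\ref{lem:grad}, and (B3) gives hypothesis (ii). By (B3) we also have $\beta(g,\id)=\ev h$. Applying the lemma to $X=R$ and summing over $a$ yields
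\begin{equation}\label{eq:t1}
\sum_{a,j}w_j\big\|\Omega[(\nabla_jg)h]\big\|^2_{\Omega[gh]}\le\frac1t\sum_a\ev{h^a}=\frac1t .
\end{equation}
Exchanging the roles of $T$ and node $1$ gives
\begin{equation}\label{eq:t2}
\sum_{a,j}w_j\big\|\Omega[g(\nabla_jh)]\big\|^2_{\Omega[gh]}\le\frac1t\sum_a\ev{g^a}\le\frac1t .
\end{equation}

\emph{Third term.} If $0\le q\le b_j$, then $qb_j^{-1}q\le q$. So \eqref{eq:q} implies
\[
(\nabla_jg)\,b_j^{-1}(\nabla_jg)\le2\,q_jb_j^{-1}q_j+2\,q_j^{\jb}b_j^{-1}q_j^{\jb}\le2\,(q_j+q_j^{\jb}).
\]
The operator $\nabla_jh$ acts on node $1$, so it commutes with all these operators. Its square is invariant under swapping the sources in $\jb$. By \eqref{eq:kadison} and $q_j\le Q$,
\[
\big\|\Omega[(\nabla_jg)(\nabla_jh)]\big\|^2_{\Omega[\epsilon b_j]}
\le\frac2\epsilon\,\ev{(q_j+q_j^{\jb})(\nabla_jh)^2}
=\frac4\epsilon\,\ev{q_j(\nabla_jh)^2}
\le\frac4\epsilon\,\ev{Q(\nabla_jh)^2}.
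\]
On operators of node $1$, take $\beta(X,X')=\operatorname{Re}\ev{QXX'}$. The operator $Q$ is positive and acts only on the first copy of $T$. This form therefore satisfies (ii), and it satisfies (i) by \eqref{eq:cond} for the doubled system. Lemma~\ref{lem:grad} with $X=A_1$ gives
\begin{equation}\label{eq:t3}
\sum_{a,j}w_j\big\|\Omega[(\nabla_jg)(\nabla_jh)]\big\|^2_{\Omega[\epsilon b_j]}\le\frac4{\epsilon t}\sum_a\ev{Qh^a}=\frac{4\ev Q}{\epsilon t}\le\frac4t .
\end{equation}

\emph{Fourth term.} By \eqref{eq:kadison} and \eqref{eq:q},
\begin{equation}\label{eq:t4}
\sum_{a,j}w_j\big\|\Omega[\epsilon q_j^{\jb}]\big\|^2_{\Omega[\epsilon b_j]}\le\epsilon\sum_{a,j}w_j\ev{q_j^a}\le\epsilon^2 .
\end{equation}

Insert \eqref{eq:four} into \eqref{eq:reduce}, and apply the triangle inequality in the $w$-weighted $\ell^2$ sum over $(a,j)$. By \eqref{eq:t1}--\eqref{eq:t4}, the square root of the total is at most $t^{-1/2}+t^{-1/2}+2t^{-1/2}+\epsilon$.
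\end{proof}

\medskip\noindent\emph{End of the proof.} Lemmas~\ref{lem:lower} and~\ref{lem:upper}, with $t^{-1/2}=100\epsilon$, give
\[
\frac\gamma6\ln D\le(401\,\epsilon)^2 .
\]
Since $6\cdot401^2<10^6$, we conclude that $\epsilon\ge10^{-3}\sqrt{\gamma\ln D}$. Taking the infimum over strategies proves \eqref{eq:conv}. \qed

\medskip\noindent\emph{Remarks.} (i) The dimensions of the sources enter nowhere in the argument. (ii) The fidelity is used only through \eqref{eq:bhatt}. The same lower bound therefore holds for the classical task of agreeing on a uniformly random element of $\{0,\dots,D-1\}$ with quantum sources and no shared randomness, where $F$ is the squared Bhattacharyya overlap with the ideal distribution.

\begin{thebibliography}{99}
\bibitem{Kimble} H.~J. Kimble, The quantum internet, Nature \textbf{453}, 1023 (2008).
\bibitem{Wehner} S.~Wehner, D.~Elkouss and R.~Hanson, Quantum internet: A vision for the road ahead, Science \textbf{362}, eaam9288 (2018).
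\bibitem{Navascues} M.~Navascu\'es, E.~Wolfe, D.~Rosset and A.~Pozas-Kerstjens, Genuine network multipartite entanglement, Phys. Rev. Lett. \textbf{125}, 240505 (2020).
\bibitem{Neumann} J.~Neumann, T.~V. Kondra, K.~Hansenne, L.~T. Weinbrenner, H.~Kampermann, O.~G\"uhne, D.~Bru\ss{} and N.~Wyderka, No quantum advantage without classical communication: fundamental limitations of quantum networks, arXiv:2503.09473.
\bibitem{Zhou} X.~Zhou, Z.-P. Xu, L.-L. Sun, C.~Wu and S.~Yu, Exploring the boundary of quantum network states from inside out, arXiv:2503.09480.
\bibitem{Centeno} D.~Centeno, A.~Coquet, M.~Ciudad Ala\~n\'on, L.~Tendick, M.-O. Renou and E.~Wolfe, A missing causal principle: Coordination, arXiv:2605.03132.
\bibitem{Xu} Z.-P. Xu, J.~I. de Vicente, L.-L. Sun and S.~Yu, Quantum network-entanglement measures, arXiv:2311.13945.
\bibitem{OTC} L.~Oleynik, S.~Tariq and S.~Chatzinotas, Optimal GHZ-state distribution in LOSR quantum networks via local decoding from information sets, arXiv:2606.21500.
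\bibitem{Finner} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. \textbf{20}, 1893 (1992).
\bibitem{Renou} M.-O. Renou, Y.~Wang, S.~Boreiri, S.~Beigi, N.~Gisin and N.~Brunner, Limits on correlations in networks for quantum and no-signaling resources, Phys. Rev. Lett. \textbf{123}, 070403 (2019).
\bibitem{Luo} M.-X. Luo, Network configuration theory for all networks, arXiv:2107.05846.
\bibitem{BMW} J.~Balogh, T.~M\'esz\'aros and A.~Z. Wagner, Two results about the hypercube, Discrete Appl. Math. \textbf{247}, 322 (2018).
\bibitem{Integrity} The integrity of the hypercube, preprint, arXiv:2612.47453.
\bibitem{Ledoux} M.~Ledoux, A simple analytic proof of an inequality by P.~Buser, Proc. Amer. Math. Soc. \textbf{121}, 951 (1994).
\bibitem{BakryLedoux} D.~Bakry and M.~Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, Invent. Math. \textbf{123}, 259 (1996).
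\bibitem{GaoRouze} L.~Gao and C.~Rouz\'e, Complete entropic inequalities for quantum Markov chains, Arch. Ration. Mech. Anal. \textbf{245}, 183 (2022); arXiv:2102.04146.
\bibitem{BogdanovMossel} A.~Bogdanov and E.~Mossel, On extracting common random bits from correlated sources, IEEE Trans. Inf. Theory \textbf{57}, 6351 (2011).
\bibitem{HT} H.~D.~L. Hollmann and L.~M.~G.~M. Tolhuizen, Optimal codes for correcting a single (wrap-around) burst of erasures, IEEE Trans. Inf. Theory \textbf{54}, 4361 (2008); arXiv:0712.2182.
\bibitem{Ando} T.~Ando, Concavity of certain maps on positive definite matrices and applications to Hadamard products, Linear Algebra Appl. \textbf{26}, 203 (1979).
\bibitem{KuboAndo} F.~Kubo and T.~Ando, Means of positive linear operators, Math. Ann. \textbf{246}, 205 (1980).
\bibitem{IVV} P.~Ivanisvili, R.~van Handel and A.~Volberg, Rademacher type and Enflo type coincide, Ann. of Math. \textbf{192}, 665 (2020).
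\bibitem{Shearer} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer, Some intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A \textbf{43}, 23 (1986).
\bibitem{Kadison} R.~V. Kadison, A generalized Schwarz inequality and algebraic invariants for operator algebras, Ann. of Math. \textbf{56}, 494 (1952).
\end{thebibliography}

\end{document}
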